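\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LR}{\mathcal{LR}}

\begin{document}

\begin{center}
{\Large\textbf{The minimal chamber complex for Littlewood-Richardson\\[1mm] coefficients and its asymptotic size}}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Rassart proved that, for partitions with at most $k$ parts, the Littlewood-Richardson coefficients are polynomial on the cones of a certain complex. We prove an optimal form of this theorem. We describe the maximal domains of polynomiality and show that their number, which is the least possible number of polynomials, is asymptotic to
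\[
\frac{243\sqrt3\,\pi^2}{2e}\;k^6\left(\frac{e^2\,8^k}{48\sqrt3\,\pi k^3}\right)^{3k}.
\]
Almost every dominant region of the central Steinberg arrangement turns out to be a maximal domain. Rassart's complex is minimal for $k=3$, and for no $k\geq4$. The proof combines geometric invariant theory with a study of the line cut out by random Steinberg hyperplanes.
\end{abstract}

\section{Introduction}

The Littlewood-Richardson coefficient $c_{\lambda\mu}^{\nu}$ counts the copies of the irreducible $\mathrm{GL}_k\mathbb{C}$-module $V_\nu$ in $V_\lambda\otimes V_\mu$. The same numbers govern products of Schur functions and of Schubert classes, and their nonvanishing governs the spectra of sums of Hermitian matrices \cite{Fulton}.

Rassart \cite[Theorem 4.1]{Rassart} used the hive model to construct a complex $\LR_k$ of closed rational polyhedral cones. It covers the triples of partitions with at most $k$ parts for which $c_{\lambda\mu}^{\nu}>0$, and he proved that on each cone $c_{\lambda\mu}^{\nu}$ is a polynomial in $\lambda,\mu,\nu$ of degree at most $\binom{k-1}{2}$. Polynomiality along rays is due independently to Derksen and Weyman \cite{DW}, and further proofs appear in \cite{McSwiggen,Thawinrak}. Piecewise polynomial behavior also follows from the quantization theorem of Meinrenken and Sjamaar \cite{MS}. The singularities of the leading term are studied in \cite{CMZ}, and the $18$ cones of $\LR_3$ are analyzed in \cite{BRT}. To our knowledge, the following problem has remained open.

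\begin{problem}
How many polynomials are needed to express the nonzero Littlewood-Richardson coefficients for partitions with at most $k$ parts?
\end{problem}

Kirillov asked the corresponding question for the Kostant partition function; see \cite{GMP}.

We first replace $\LR_k$ by the coarsest possible decomposition. Its chambers carry pairwise distinct polynomials, of degree exactly $\binom{k-1}{2}$ (Proposition~\ref{prop:chambers}). Our main result (Theorem~\ref{thm:main}) is that the number $N_k$ of these chambers satisfies
\begin{equation}\label{eq:intro}
N_k\sim\frac{2\,h_k^{\,3k-4}}{(3k-4)!\,(k!)^3},\qquad\text{where}\quad h_k=\frac12\sum_{r=1}^{k-1}\binom kr^3 .
\end{equation}

The upper bound comes from the central Steinberg arrangement of \cite{Rassart}, which has $h_k$ hyperplanes. The lower bound meets two obstacles. The polynomial changes only across a part of each hyperplane, a part cut out by Horn inequalities. Moreover, the hyperplanes are far from being in general position. We deal with the first obstacle in Section~\ref{sec:random}, by showing that the line cut out by $3k-4$ random Steinberg hyperplanes looks like a Gaussian sample, up to and including its extreme coordinates. We deal with the second in Section~\ref{sec:extra}, where the Szemer\'edi--Trotter theorem shows that this line lies on a bounded number of further hyperplanes.

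Counting regions through random intersections goes back to Zuev's work on threshold functions \cite{Zuev}, which rests on a theorem of Odlyzko \cite{Odlyzko}. See \cite{Irmatov,Xie} for later work on that problem. The averaging over orders used in Section~\ref{sec:count} appears in \cite{Irmatov}.

\subsection{Horn triples and the Steinberg hyperplanes}

Let $k\geq3$, $n=3k$ and $m=3k-4$. Split the coordinates of $\R^n$ into three \emph{blocks} of size $k$. Let $V$ be the subspace on which each block sums to zero, so that $\dim V=m+1$. To a triple with $|\lambda|+|\mu|=|\nu|$ we attach the point
\[
x=(\bar\lambda_1,\dots,\bar\lambda_k\mid\bar\mu_1,\dots,\bar\mu_k\mid-\bar\nu_k,\dots,-\bar\nu_1)\in V,
\]
where the bar denotes subtraction of the mean. The coefficient $c_{\lambda\mu}^{\nu}$ depends only on $x$, and we identify cones in $V$ with their preimages. A vector is \emph{dominant} if its blocks are weakly decreasing.

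Let $\mathcal S_k$ be the family of nonempty proper sets of coordinates having equally many elements in each block. For $S\in\mathcal S_k$ put $x(S)=\sum_{a\in S}x_a$ and $H_S=\{x\in V:x(S)=0\}$. Two sets give the same hyperplane only if they are equal or complementary. So the \emph{central Steinberg arrangement} $\A=\{H_S\}$ has $h=h_k$ elements.

An element of $(\R^r)^3$ is a \emph{Horn triple} if its blocks list, in any order, the eigenvalues of three Hermitian matrices with sum zero. The dominant Horn triples in $V$ form a full-dimensional polyhedral cone $\Gamma$, and $c_{\lambda\mu}^{\nu}>0$ exactly when $x\in\Gamma$ \cite{Klyachko,KT}.

\begin{definition}
The \emph{wall} $W_S\subseteq H_S$ is the set of $x\in V$ whose restrictions to $S$ and to the complement of $S$ are both Horn triples. The \emph{chambers} are the connected components of $\operatorname{int}\Gamma\setminus\bigcup_SW_S$. Their number is $N_k$.
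\end{definition}

\subsection{Stability of triples of flags}

Let $x\in(\R^r)^3$ be dominant with total sum zero, and consider three complete flags in $\mathbb C^r$. The \emph{position} $S\in\mathcal S_r$ of a proper nonzero subspace $E$ records, for each flag $F_\bullet$, the indices $i$ with $E\cap F_i\neq E\cap F_{i-1}$. Put $\deg E=x(S)$, and give $0$ and $\mathbb C^r$ degree zero. The triple of flags is \emph{$x$-semistable} if all proper nonzero subspaces have degree $\leq0$, and \emph{$x$-stable} if they have degree $<0$.

\begin{theorem}[Klyachko \cite{Klyachko}; see \cite{Fulton}]\label{thm:K}
For such $x$, the following are equivalent:
\begin{enumerate}
\item $x$ is a Horn triple;
\item there is an $x$-semistable triple of flags;
\item $x(S)\leq0$ for all $S$ in a certain subfamily $\mathcal K_r\subseteq\mathcal S_r$, independent of $x$.
\end{enumerate}
If $S\in\mathcal K_r$ has $p$ elements in each block, then its $3p$ indices sum to $2p(r-p)+3\binom{p+1}2$.
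\end{theorem}

The group $G=\mathrm{PGL}_k\mathbb C$ acts on the variety $X$ of triples of flags in $\mathbb C^k$. Each integral triple with $|\lambda|+|\mu|=|\nu|$ defines a $G$-linearized line bundle $\mathcal L_x$ on $X$. For dominant $x$, the Borel--Weil theorem gives $c_{\lambda\mu}^{\nu}=\dim H^0(X,\mathcal L_x)^G$. If the blocks of $x$ are strictly decreasing, then $\mathcal L_x$ is ample, and the notions above agree with those of geometric invariant theory \cite{MFK,Klyachko}.

\section{The maximal domains of polynomiality}\label{sec:domains}

The first two steps of the next proof are standard in the variation of quotients \cite{DH,Thaddeus}. The last step is what allows us to count polynomials by counting chambers.

\begin{proposition}\label{prop:chambers}
The chambers are convex cones. On the closure of a chamber $C$, the Littlewood-Richardson coefficients are given by a polynomial $P_C$ of degree exactly $D=\binom{k-1}2$. Distinct chambers have distinct polynomials.
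\end{proposition}

\begin{proof}
For $x\in\operatorname{int}\Gamma$, let $U(x)\subseteq X$ be the nonempty open set of $x$-semistable triples.

\emph{Step 1: $x$ lies on a wall if and only if some point of $U(x)$ is not stable.} Let $E_0$ have position $S$ and degree zero. Then $E_0$ and $\mathbb C^k/E_0$ inherit triples of flags, which we weight by the two restrictions of $x$. Subspaces of $E_0$ keep their degree, and $\deg(E/E_0)=\deg E$ for $E\supseteq E_0$. The degree of $E$ is a nonnegative combination of the numbers $\dim(E\cap F_i)$, plus a multiple of $\dim E$. Hence $\deg E\leq\deg(E\cap E_0)+\deg(E+E_0)$. It follows that the triple in $\mathbb C^k$ is semistable exactly when both inherited triples are. Any two triples are inherited in this way from their direct sum, with the flags interleaved according to $S$. The claim now follows from Theorem~\ref{thm:K}.

\emph{Step 2: convexity.} For $x'$ near $x$, an $x$-stable triple is $x'$-stable, and an $x'$-semistable triple is $x$-semistable. So $U(x)$ is a fixed set $U_C$ on each chamber $C$. Stable triples have only scalar automorphisms. Thus $G$ acts freely on $U_C$, and $M_C=U_C/G$ is a smooth projective variety of dimension $3\binom k2-(k^2-1)=D$.

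Suppose $x\in C$, $x'\in C'$ and $U_C=U_{C'}$, and let $z$ lie on the segment $[x,x']$. We claim that $z$ is on no wall. By Step 1 this depends only on the signs of the numbers $z(S)$, so we may replace $z$ by a nearby rational point with the same signs. Every point of $U_C$ is $z$-stable. Hence $M_C$ is a complete open subvariety of the irreducible variety $U(z)/\!/G$, and so is all of it. A stable orbit is a whole fiber of the quotient map, so $U(z)=U_C$, which proves the claim. Consequently the chambers are convex, and $U_C$ determines $C$.

\emph{Step 3: the polynomial.} Every $\mathcal L_x$ descends to $M_C$. By the Hirzebruch--Riemann--Roch theorem, $P_C(x)=\chi(M_C,\mathcal L_x)$ is a polynomial with leading form $\int_{M_C}c_1(\mathcal L_x)^D/D!$. For integral triples in $C$ the descended bundle is ample. So this form is nonzero, and $c_{N\lambda\,N\mu}^{N\nu}=P_C(Nx)$ for all sufficiently large and divisible $N$. Therefore Rassart's polynomial equals $P_C$ on each maximal cone of $\LR_k$ whose interior meets $C$. These closed cones cover all triples of partitions in the closure of $C$.

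\emph{Step 4: distinctness.} Let $C\neq C'$. By Step 2 we may assume that there is a point $u\in U_C\setminus U_{C'}$. The closure of its orbit has an equivariant class $\zeta\in H_G^{2D}(X;\mathbb Q)$. This closure meets $U_C$ in a single orbit and misses $U_{C'}$. Hence
\[
\int_{M_C}\zeta=1,\qquad\int_{M_{C'}}\zeta=0 .
\]
By the Leray--Hirsch theorem for the projection of $X$ to its first factor, $H_G^*(X;\mathbb Q)$ is generated by the classes $c_1(\mathcal L_x)$. By polarization, the leading form of $P_C$ determines the integral over $M_C$ of every product of $D$ such classes. So $P_C\neq P_{C'}$.
\end{proof}

\section{A random line of the Steinberg arrangement}\label{sec:random}

From now on $k\to\infty$. An event holds \emph{with high probability} if its probability tends to $1$. It holds \emph{with overwhelming probability} if it fails with probability $O(k^{-A})$ for every $A$.

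\subsection{Gaussian spectra}

Let $\Psi(t)$ be the probability that a standard Gaussian exceeds $t$. A change of variables gives
\begin{equation}\label{eq:tail}
\Psi(t+\alpha)\leq e^{-\alpha t}\,\Psi(t)\qquad(t,\alpha\geq0).
\end{equation}
Define $q^{(r)}\in\R^r$ by $\Psi(q^{(r)}_i)=i/(r+1)$. Call a vector of $\R^r$ \emph{$\alpha$-normal} if its decreasing rearrangement is within $\alpha$ of $q^{(r)}$ in every coordinate. Call a triple $\alpha$-normal if its three blocks are. Fix $\delta=1/36$.

\begin{lemma}\label{lem:horn}
A $3\delta$-normal triple $x\in(\R^r)^3$ with total sum zero is a Horn triple.
\end{lemma}

\begin{proof}
We may take $x$ dominant. Let $q=q^{(r)}$ and $\rho_i=(r+1)/2-i$. Consecutive entries of $q$ differ by at least $\sqrt{2\pi}/(r+1)\geq1/r$. So $q'=q-\rho/r$ is decreasing, and $q'_i=-q'_{r+1-i}$. For every $t$, an equilateral triangle gives three Hermitian $2\times2$ matrices with eigenvalues $\pm t$ and sum zero. Taking direct sums, we see that $(q',q',q')$ is a Horn triple.

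Let $S\in\mathcal K_r$ have $p$ elements in each block. The index sum in Theorem~\ref{thm:K} gives $(\rho,\rho,\rho)(S)=-p(r-p)/2$. Hence
\[
(q,q,q)(S)\leq-\frac{p(r-p)}{2r}\leq-\frac14\min(p,r-p).
\]
The vector $x-(q,q,q)$ has total sum zero and entries of size at most $1/12$. Its sum over $S$ is therefore at most $\frac14\min(p,r-p)$. So $x(S)\leq0$.
\end{proof}

Call $I=\{i_1<\dots<i_r\}\subseteq\{1,\dots,k\}$ \emph{balanced} if $|q^{(k)}_{i_j}-q^{(r)}_j|\leq\delta$ for all $j$.

\begin{lemma}\label{lem:balanced}
A uniformly random subset is balanced with overwhelming probability.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, with overwhelming probability every initial or final interval of length $p$ contains $p/2+O(\sqrt p\log k)$ elements of $I$. Assume this. By symmetry it suffices to treat $i_j\leq(k+1)/2$. Put $u=i_j/(k+1)$ and $u'=j/(r+1)$.

If $i_j\geq\log^3k$, then $u/u'\to1$ uniformly and $u,u'\leq2/3$. By \eqref{eq:tail} and compactness, $\Psi(t+\delta)/\Psi(t)$ is bounded away from $1$ for $t\geq-1$. So the two quantiles differ by at most $\delta$.

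If $i_j<\log^3k$, then both quantiles exceed $\sqrt{\log k}$, and $u,u'$ differ by a factor $O(\log^3k)$. This is less than $e^{\delta\sqrt{\log k}}$ for large $k$, so \eqref{eq:tail} gives the same conclusion.
\end{proof}

\begin{lemma}\label{lem:gauss}
Fix $c,\alpha>0$. Let $\xi\in\R^k$ be a centered Gaussian vector whose covariance matrix differs from the identity by $O(k^{-c})$ in each entry. Then $\xi$ is $2\alpha$-normal with high probability.
\end{lemma}

\begin{proof}
For $|t|\leq2\sqrt{\log k}$, let $A_t$ count the coordinates exceeding $t$, and let $B_t=k-A_t$. On arguments bounded by $\log k$, the densities of one or two coordinates of $\xi$ are $1+O(k^{-c/2})$ times the standard ones. The coordinates lie in this range with overwhelming probability. So, uniformly in $t$,
\[
\E A_t\sim k\Psi(t),\qquad \operatorname{Var}A_t\leq\E A_t+O(k^{-c/2})(\E A_t)^2 .
\]
The same holds for $B_t$, with $\Psi(-t)$ in place of $\Psi(t)$.

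Suppose that the $i$th largest coordinate exceeds $q^{(k)}_i+2\alpha$. Choose $t\in\alpha\mathbb Z$ between $q_i^{(k)}+\alpha$ and $q_i^{(k)}+2\alpha$. Then $|t|\leq2\sqrt{\log k}$, and the event
\[
\mathcal E_t:\quad A_t\geq(k+1)\Psi(t-\alpha)
\]
occurs. For fixed $t$, Chebyshev's inequality gives $\PP(\mathcal E_t)\to0$. For $t\geq\alpha$, Markov's inequality and \eqref{eq:tail} give $\PP(\mathcal E_t)=O(e^{-\alpha t})$. For $t<0$, the event implies
\[
B_t+1\leq(k+1)\Psi(|t|+\alpha)\leq2e^{-\alpha|t|}\,\E B_t .
\]
This is impossible unless $\E B_t\geq e^{\alpha|t|}/2$, and it forces $B_t\leq\E B_t/2$ once $e^{\alpha|t|}\geq4$. So $\PP(\mathcal E_t)=O(e^{-\alpha|t|}+k^{-c/2})$ by Chebyshev's inequality.

There are $O(\sqrt{\log k})$ values of $t$, so $\sum_t\PP(\mathcal E_t)\to0$ by dominated convergence. Applying the result to $-\xi$ gives the lower bounds.
\end{proof}

\subsection{The direction of the line}

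Let $S_1,\dots,S_{m+1}$ be independent uniform elements of $\mathcal S_k$, and put $H_i=H_{S_i}$. Encode a set $S$ by the vector $\varepsilon\in\{\pm1\}^n$ which is $+1$ on $S$. If $S$ has $r$ elements in each block, the projection of $\varepsilon$ to $V$ is
\begin{equation}\label{eq:normal}
v=\varepsilon-\frac{2r-k}{k}(1,\dots,1),
\end{equation}
and this is a normal vector of $H_S$. Let $\eta$ be uniform in $\{\pm1\}^n$. Since $|\mathcal S_k|$ has order $8^k/k$, there is a constant $C_0$ such that
\begin{equation}\label{eq:compare}
\PP(\varepsilon\in\mathcal E)\leq C_0n\,\PP(\eta\in\mathcal E)\qquad\text{for all }\mathcal E\subseteq\{\pm1\}^n.
\end{equation}
In particular, events of overwhelming probability transfer from $\eta$ to $\varepsilon$.

Put $L=\log^2n$. By \eqref{eq:compare} and Hoeffding's inequality, $\E(2r-k)^2=O(kL)$, so $\E|v|^2=n-O(L)$. The group $\mathfrak S_k^3$ acts on $V$ with three nonisomorphic irreducible summands. The law of $v$ is invariant under this group and under permutations of the blocks. So its second moment matrix is scalar on $V$, and
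\begin{equation}\label{eq:iso}
\E\langle\varepsilon,u\rangle^2=1+O(L/n)\qquad\text{for all unit vectors }u\in V.
\end{equation}

For matrices with independent entries, Gaussian behavior of the kernel was established by Nguyen and Vu \cite{NV}. Our entries are dependent, and we need to locate the extreme coordinates precisely, so we argue directly. Projecting to a small subspace before applying a central limit theorem is an idea of Tao and Vu \cite{TV}.

\begin{proposition}\label{prop:line}
With high probability, the normals of $H_1,\dots,H_{m+1}$ are linearly independent, and the line $H_1\cap\dots\cap H_m$ contains a $\delta$-normal triple.
\end{proposition}

\begin{proof}
Put $d=m+1$ and $J=\lfloor n^{1/100}\rfloor$. Let $F_j=H_1\cap\dots\cap H_{d-j}$, with $F_d=V$, and let $P_j$ be the orthogonal projection of $\R^n$ onto $F_j$.

\emph{Step 1.} We show that with overwhelming probability $\dim F_J=J$ and
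\begin{equation}\label{eq:proj}
\text{every entry of }\ \frac dJP_J-\mathrm{Id}\ \text{ is }O(n^{-1/300}).
\end{equation}
Fix a nonzero $w\in V$ and reveal the hyperplanes one at a time. Let $j>J$, and suppose that $\dim F_j=j$ and $P_jw\neq0$. Put $u=P_jw/|P_jw|$, and let $\varepsilon$ be the next sign vector.

The Hanson--Wright inequality \cite{RV} gives $\PP\big(\big||P_j\eta|^2-j\big|>t\big)\leq2\exp(-c\min(t^2/j,t))$ with an absolute $c>0$. Combining it with Hoeffding's inequality and \eqref{eq:compare}, we get with overwhelming conditional probability
\[
\big||P_j\varepsilon|^2-j\big|\leq L\sqrt j,\qquad\langle\varepsilon,u\rangle^2\leq L .
\]
When these bounds hold, $\dim F_{j-1}=j-1$. With $Y_j=\min(\langle\varepsilon,u\rangle^2,L)$ we also have
\[
\log\frac{|P_{j-1}w|^2}{|P_jw|^2}=\log\left(1-\frac{\langle\varepsilon,u\rangle^2}{|P_j\varepsilon|^2}\right)=-\frac{Y_j}j+O(L^2j^{-3/2}).
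\]
If the bounds ever fail, set all subsequent $Y_j$ equal to $1$.

By \eqref{eq:iso}, the conditional mean of $Y_j$ is $1+O(L/n)$. Since $0\leq Y_j\leq L$, Azuma's inequality gives $\sum_{j>J}(Y_j-1)/j=O(L^2/\sqrt J)$ with overwhelming probability. Summing over $j$, we obtain
\[
|P_Jw|^2=\frac Jd\,|w|^2\big(1+O(L^2/\sqrt J)\big).
\]
Apply this to the projections to $V$ of the vectors $e_a$ and $e_a\pm e_b$. The projection onto $V$ differs from the identity by $O(1/n)$ in each entry, so polarization gives \eqref{eq:proj}.

\emph{Step 2.} Condition on a subspace $F=F_J$ satisfying \eqref{eq:proj}, and write $P=P_J$. We couple the projection of each of the remaining $J$ sign vectors with a standard Gaussian vector in $F$.

First couple $\varepsilon$ with $\eta$. Choose $r$ with its correct law, and independent binomial variables $r_1,r_2,r_3$. Order each block uniformly at random. In block $i$, let $\varepsilon$ be $+1$ on the first $r$ coordinates, and let $\eta$ be $+1$ on the first $r_i$. Then $\E|\varepsilon-\eta|^2=O(\sqrt{nL})$. The law of $\varepsilon-\eta$ is $\mathfrak S_k^3$-invariant, so each eigenvalue of its second moment form on $V$ has multiplicity at least $k-1$. Hence $\E|P(\varepsilon-\eta)|^2=O(J\sqrt{L/n})$, and
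\[
\PP\big(|P\varepsilon-P\eta|>n^{-1/10}\big)=o(1/J).
\]

Next we use Yurinskii's coupling \cite[Chapter 10]{Pollard}. It states that a sum of independent centered vectors in $\R^J$, whose third absolute moments add up to $\beta$, can be coupled within distance $3t$ with a centered Gaussian of the same covariance, except with probability $O(B(1+|\log B|/J))$, where $B=\beta J/t^3$. The sum $P\eta=\sum_a\eta_aPe_a$ has identity covariance on $F$, and \eqref{eq:proj} gives $\beta=O(J^{3/2}n^{-1/2})$. For $t=n^{-1/10}$ we get $B=O(n^{-7/40})$, so the exceptional probability is again $o(1/J)$.

\emph{Step 3.} In an orthonormal basis of $F$, let $A$ be the $J\times J$ matrix whose rows are the remaining projected sign vectors. By Step 2, there is a matrix $Z$ of independent standard Gaussians such that $\|A-Z\|\leq4\sqrt J\,n^{-1/10}=o(1/J)$ with high probability. Also with high probability, the least singular value of $Z$ is at least $1/J$ \cite{Edelman}. Then $A$ is invertible, which proves the independence.

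Let $\theta$ and $\theta'$ be unit vectors in $F$ orthogonal to the first $J-1$ rows of $A$ and of $Z$ respectively. Give $\theta'$ a random sign, so that it is uniform on the unit sphere of $F$. By the two bounds just stated, the sign of $\theta$ can be chosen so that $|\theta-\theta'|=O(J^{3/2}n^{-1/10})$.

Let $R$ be the length of an independent standard Gaussian in $\R^J$, and put
\[
y=\sqrt{d/J}\,R\,\theta,\qquad \xi=\sqrt{d/J}\,R\,\theta'.
\]
Then $y$ spans $H_1\cap\dots\cap H_m$, and $\xi$ is Gaussian with covariance $(d/J)P$. By \eqref{eq:proj} and Lemma~\ref{lem:gauss}, $\xi$ is $\delta/2$-normal with high probability. Finally, with high probability $R\leq2\sqrt J$, and then for all $a$
\[
|y_a-\xi_a|\leq\sqrt{d/J}\,R\,|Pe_a|\,|\theta-\theta'|=O(J^2n^{-1/10})=o(1).\qedhere
\]
\end{proof}

\begin{definition}
A set of $m$ hyperplanes of $\A$ is \emph{good} if its intersection is a line, each nonzero point of which has a neighborhood $\Omega$ in $V$ with two properties: $\Omega$ consists of Horn triples, and $\Omega\cap H_S\subseteq W_S$ for every $H_S$ in the set.
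\end{definition}

\begin{corollary}\label{cor:good}
With high probability, $\{H_1,\dots,H_m\}$ is good.
\end{corollary}

\begin{proof}
Fix $i\leq m$ and condition on the other $m-1$ hyperplanes, assuming that they meet in a plane. Each vector of this plane orders the three blocks, with ties broken by index, and only $O(n^2)$ orderings occur. By Lemma~\ref{lem:balanced} and \eqref{eq:compare}, with overwhelming probability $S_i$ and its complement are balanced in each block for all these orderings. We take a union bound over $i$.

Let $y$ be the $\delta$-normal point of Proposition~\ref{prop:line}. It lies in all these planes, so its restrictions to each $S_i$ and to each complement are $2\delta$-normal. If $z\in V$ is within $\delta$ of $y$ in every coordinate, then $z$ and its restrictions are $3\delta$-normal. By Lemma~\ref{lem:horn}, $z$ is a Horn triple, and $z\in W_{S_i}$ whenever $z(S_i)=0$. Horn triples and walls are invariant under real scalars, so every nonzero multiple of $y$ has a suitable neighborhood too.
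\end{proof}

\section{The other hyperplanes through the line}\label{sec:extra}

Suppose that $H_1,\dots,H_m$ meet in a line. Any other hyperplane of $\A$ containing this line will be called \emph{extra}. Its normal is a unique linear combination of the normals of $H_1,\dots,H_m$. Its \emph{support} is the set of those $H_i$ that occur with a nonzero coefficient. The following lemma adapts Odlyzko's argument \cite{Odlyzko}.

\begin{lemma}\label{lem:support}
Fix $0<\gamma\leq1/2$. With high probability, every extra hyperplane has support of size at least $(1-\gamma)m$.
\end{lemma}

\begin{proof}
Let $p_s$ be the probability that the normals of $s$ independent uniform hyperplanes of $\A$ satisfy a linear relation with no zero coefficient. The expected number of extra hyperplanes with support of size $s-1$ is at most $\binom m{s-1}2^np_s$. It suffices to show that the sum of these bounds over $3\leq s\leq(1-\gamma)n$ tends to zero.

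Write the $s$ sign vectors as the rows of a matrix. By \eqref{eq:normal}, such a relation puts all the columns in an affine hyperplane of $\R^s$ whose normal has no zero entry. By Erd\H os' theorem \cite{Erdos}, such a hyperplane contains a fraction at most
\[
\beta_s=2^{-s}\binom s{\lfloor s/2\rfloor}\leq\min(3/8,\,s^{-1/2})
\]
of $\{\pm1\}^s$. Hence $N\geq s$ independent uniform columns lie in some such hyperplane with probability at most $\binom Ns\beta_s^{N-s}$. Indeed, some $s$ of the columns have the same affine span as all of them. Given those $s$ columns, fix one such hyperplane containing them; it must contain all the others.

For $s\leq\sqrt n$, take $N=n$ and apply \eqref{eq:compare} to each row. This gives
\[
\binom m{s-1}2^np_s\leq n^s\,2^n\,(C_0n)^s\,n^s\,(3/8)^{n-s}\leq(3/4+o(1))^n .
\]

For $s>\sqrt n$, delete $t=\lfloor\gamma k/2\rfloor$ columns from each block, leaving $N\geq(1-\gamma/2)n$ columns. A sign vector on the remaining coordinates has at most $2^t\binom t{\lfloor t/2\rfloor}^2\leq8^t/t$ completions in $\mathcal S_k$. So the law of a shortened row is at most a constant $C_\gamma\geq1$ times the uniform law. Therefore
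\[
\binom m{s-1}2^np_s\leq(8C_\gamma)^n\,n^{-\gamma n/8}.
\]
Both bounds are $o(1/n)$.
\end{proof}

The Szemer\'edi--Trotter theorem \cite{ST} states that, for $N$ points in the real projective plane and $r\geq2$, there are $O(N^2/r^3+N/r)$ lines containing at least $r$ of the points. We need a weighted form of a consequence going back to Beck \cite{Beck}.

Let $\omega$ be a finitely supported measure of total mass at most $1$ on the real projective plane, and let $\kappa>0$ be small. A point $p$ of a line $\ell$ is \emph{light} on $\ell$ if $\omega(p)\leq\kappa\,\omega(\ell)$. The line is \emph{diffuse} if $0<\omega(\ell)\leq\kappa$ and its light points carry at least half of its mass.

\begin{lemma}\label{lem:ST}
We have $\sum_{\ell\ \mathrm{diffuse}}\omega(\ell)^2=O(\kappa^{1/4})$, with an absolute constant.
\end{lemma}

\begin{proof}
Let $Q_i$ be the set of points with mass in $(2^{-i-1},2^{-i}]$. Put $n_i=|Q_i|$ and $r_i(\ell)=|\ell\cap Q_i|$. Then $\sum_i2^{-i}n_i\leq2$.

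Say that $Q_i$ \emph{crowds} $\ell$ if $r_i(\ell)>2\sqrt{n_i}$. Any $u$ lines cover at least $\sum r_i(\ell)-\binom u2$ points of $Q_i$. It follows that $Q_i$ crowds at most $\sqrt{n_i}$ lines, and that $\sum r_i(\ell)\leq2n_i$ over those lines. So the masses that lines receive from classes crowding them add up to at most $4$. The diffuse lines receiving at least a quarter of their mass in this way thus satisfy $\sum\omega(\ell)\leq16$, and contribute at most $16\kappa$.

Let $\ell$ be any other diffuse line, and put $t_i=2^i\omega(\ell)$. Consider the $i$ for which $Q_i$ contains a light point of $\ell$ and does not crowd $\ell$. They satisfy $t_i>1/(2\kappa)$ and $\sum r_i(\ell)/t_i\geq1/4$. On the other hand, $\sum t_i^{-1/4}=O(\kappa^{1/4})<1/4$. So one of them has $r_i(\ell)\geq t_i^{3/4}$. For this $i$,
\[
\omega(\ell)\leq2^{-i}r_i(\ell)^{4/3},\qquad(2\kappa)^{-3/4}\leq r_i(\ell)\leq2\sqrt{n_i}.
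\]
For $r$ in this range, $O(n_i^2/r^3)$ lines have $r\leq r_i(\ell)<2r$. Summing over dyadic $r$, the lines assigned to $i$ contribute $O\big(4^{-i}n_i^2\sum_rr^{-1/3}\big)=O(4^{-i}n_i^2\kappa^{1/4})$. Finally, $\sum_i4^{-i}n_i^2\leq4$.
\end{proof}

\begin{proposition}\label{prop:extra}
The number $b$ of extra hyperplanes is bounded in probability. More precisely, for small fixed $\kappa$,
\[
\limsup_{k\to\infty}\PP(b\geq4/\kappa)=O(\kappa^{1/4}).
\]
\end{proposition}

\begin{proof}
All events below are intersected with the event that $H_1,\dots,H_m$ meet in a line. Let $F=H_1\cap\dots\cap H_{m-2}$, a space of dimension $3$. Each hyperplane of $\A$ not containing $F$ defines a point of the projective plane of $F^*$. Let each of them contribute mass $1/h$ to its point, and call the resulting measure $\omega$. The hyperplanes $H_{m-1}$ and $H_m$ define distinct points $p$ and $p'$, which span a line $\ell$. Given $H_1,\dots,H_{m-2}$, the pair $(p,p')$ has probability $\omega(p)\omega(p')$, and $b$ depends only on $\ell$.

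By Lemma~\ref{lem:ST}, $\ell$ is diffuse with probability $O(\kappa^{1/4})$. The mean of $\omega(\ell)$ is at most the probability that $H_{m+1}$ contains $H_1\cap\dots\cap H_m$. This tends to zero by Proposition~\ref{prop:line}, so $\PP(\omega(\ell)>\kappa)\to0$. It remains to show that the event
\[
\mathcal E=\{b\geq4/\kappa,\ \ \omega(\ell)\leq\kappa,\ \ \ell\text{ is not diffuse}\}
\]
has probability $o(1)$.

Condition on $H_1,\dots,H_{m-2}$ and on a line $\ell$ for which $\mathcal E$ holds. Let the light points of $\ell$ have total mass $a$, so that the others have mass at least $a$. Pairs of light points have weight at most $a^2$, while mixed pairs have weight at least $2a^2$. Hence
\begin{equation}\label{eq:heavy}
\PP(\mathcal E)\leq\tfrac32\,\PP(b\geq4/\kappa,\ \text{and $p,p'$ are not both light}).
\end{equation}

Let $b_i$ count the extra hyperplanes whose support omits $H_i$. Then
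\[
h\,\omega(p)\leq1+b_m,\qquad h\,\omega(\ell)\geq b-b_m .
\]
So $p$ is light if $b\geq4/\kappa$ and $b_m\leq\kappa b/4$. By Lemma~\ref{lem:support}, for every fixed $\gamma$ we have $\sum_ib_i\leq\gamma mb$ with high probability. The $H_i$ are exchangeable, so the mean of $b_m/\max(b,1)$ tends to zero. Thus $b_m\leq\kappa b/4$ with high probability. The same argument applies to $p'$ and $b_{m-1}$. So the right side of \eqref{eq:heavy} tends to zero.
\end{proof}

\section{The number of polynomials}\label{sec:count}

We now know that almost every set of $m$ Steinberg hyperplanes meets in a line near which they are all walls, and that few other hyperplanes contain this line. We will show that almost every such set accounts for two chambers, up to reordering coordinates.

\begin{theorem}\label{thm:main}
For partitions with at most $k$ parts, the nonzero Littlewood-Richardson coefficients are given by polynomials of degree exactly $\binom{k-1}2$ on the closures of the $N_k$ chambers. Each maximal cone of $\LR_k$ in $\Gamma$ lies in one of these closures. No expression of these coefficients uses fewer than $N_k$ polynomials, whatever the shape of its pieces. As $k\to\infty$,
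\[
N_k\sim\frac{2\,h_k^{\,3k-4}}{(3k-4)!\,(k!)^3}\sim\frac{243\sqrt3\,\pi^2}{2e}\;k^6\left(\frac{e^2\,8^k}{48\sqrt3\,\pi k^3}\right)^{3k}.
\]
\end{theorem}

\begin{proof}
The first assertion is in Proposition~\ref{prop:chambers}. Since the $P_C$ are distinct, the interior of a cone of $\LR_k$ meets at most one chamber, which gives the second. Finitely many hypersurfaces cannot cover the lattice points of an open cone. So any finite list of polynomials expressing the coefficients contains every $P_C$, which gives the third.

Call the images of the chambers under $\mathfrak S_k^3$ \emph{cells}. They are $(k!)^3N_k$ disjoint open convex cones. They avoid all walls, and their union is dense in the set of Horn triples of $V$.

\emph{Upper bound.} Add to $\A$ the $3\binom k2$ reflecting hyperplanes of $\mathfrak S_k^3$, obtaining an arrangement $\A'$ of $h'$ hyperplanes. The facets of $\Gamma$ lie on $\A'$ by Theorem~\ref{thm:K}. So a region of $\A'$ which meets a cell is contained in it. Let $R_k$ be the number of dominant regions of $\A'$. Schl\"afli's bound for central arrangements gives
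\begin{equation}\label{eq:upper}
(k!)^3N_k\leq(k!)^3R_k\leq2\sum_{i=0}^m\binom{h'-1}i\sim\frac{2h^m}{m!}.
\end{equation}

\emph{Lower bound.} Given a total order on $\A$, call a set of $m$ hyperplanes meeting in a line \emph{unbroken} if no extra hyperplane precedes all members of its support. This is the no-broken-circuit condition. In a uniformly random order, an extra hyperplane with support of size $s$ violates it with probability $1/(s+1)$.

By Corollary~\ref{cor:good}, Lemma~\ref{lem:support} and Proposition~\ref{prop:extra}, with high probability $\{H_1,\dots,H_m\}$ is good, has at most $\sqrt m$ extra hyperplanes, and all their supports have size at least $m/2$. Such a set is unbroken with probability at least $1-2/\sqrt m$. So we can fix an order for which $(1-o(1))h^m/m!$ sets are both good and unbroken.

Choose a generic linear form $f$ on $V$, and a generic affine function $g$ on the affine space $\{f=1\}$. Let $y\in\{f=1\}$ be the intersection point of a good set, and let $\A_y$ be the union of all good sets meeting at $y$. There is a ball $\Omega$ about $y$ in $V$, consisting of Horn triples, such that $\Omega\cap H_S\subseteq W_S$ for all $H_S\in\A_y$.

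In $\{f=1\}$, the arrangement $\A_y$ is central and essential, with center $y$. For such an arrangement, the number of regions on which a generic affine function is bounded below is the absolute value of the M\"obius invariant \cite{GZ}. This equals the number of bases with no broken circuit \cite[Lecture 4]{Stanley}, and so is at least the number of good unbroken sets meeting at $y$. On the closure of such a region, $g$ attains its minimum at $y$ only.

Let $R$ be one of these regions, regarded as an open cone in $V$. There are finitely many cells and they are dense in $\Omega$, so some cell $C$ meets $R$ arbitrarily close to $y$. The convex set $C\cap\Omega$ avoids the hyperplanes of $\A_y$, so it lies in $R$. For any $z\in C$, the segment $(y,z]$ lies in $C$ and therefore starts in $R$. All hyperplanes of $\A_y$ contain $y$, so $z\in R$. Thus $C\subseteq R$.

It follows that $y$ is the unique minimum of $g$ on $\overline C\cap\{f=1\}$. So $C$ determines both $y$ and $R$, and we have found $(1-o(1))h^m/m!$ distinct cells.

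The same construction in $\{f=-1\}$ gives equally many. A cell found twice meets $\{f=0\}$, and so contains a region of the arrangement induced there by $\A'$. The number of such cells is at most $2\sum_{i<m}\binom{h'-1}i=o(h^m/m!)$. Hence $(k!)^3N_k\geq(2-o(1))h^m/m!$. Together with \eqref{eq:upper}, this proves \eqref{eq:intro}.

\emph{The closed form.} For $r=(k+t\sqrt k)/2$ with $|t|\leq\log k$, Stirling's formula gives
\[
\binom kr=2^k\sqrt{\frac2{\pi k}}\;e^{-t^2/2}\left(1-\frac{3-6t^2+t^4}{12k}+O\Big(\frac{1+t^8}{k^2}\Big)\right).
\]
The other values of $r$ are negligible. Cubing and summing, we get
\[
h_k=\frac{8^k}{\sqrt3\,\pi k}\left(1-\frac1{3k}+O(k^{-2})\right).
\]
So $h_k^{3k-4}\sim e^{-1}\big(8^k/(\sqrt3\pi k)\big)^{3k-4}$. Applying Stirling's formula to $(3k-4)!\,(k!)^3$ completes the proof.
\end{proof}

\begin{corollary}
The central Steinberg arrangement cuts the dominant cone into $R_k\sim N_k$ regions. All but a fraction $o(1)$ of them are chambers, and so carry a polynomial that is valid on no other region.
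\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:upper} and the theorem. A region that is not a chamber either lies outside $\Gamma$ or shares its chamber with another region. There are at most $2(R_k-N_k)$ such regions.
\end{proof}

\section{An example: a superfluous wall of the hive complex}

The $18$ maximal cones of $\LR_3$ carry distinct polynomials \cite{Rassart,BRT}. So $N_3=18$, and $\LR_3$ is minimal. For larger $k$, the domains in Theorem~\ref{thm:main} are strictly coarser than Rassart's.

\begin{proposition}
For every $k\geq4$, the complex $\LR_k$ has more than $N_k$ maximal cones in $\Gamma$.
\end{proposition}

\begin{proof}
We use the hives $(a_{ij})_{i+j\leq k}$ of \cite[Section 2]{Rassart}, with boundary values $a_{0j}=\lambda_1+\dots+\lambda_j$ and $a_{i0}=\nu_1+\dots+\nu_i$. There $\LR_k$ is pulled back from the common refinement of the base cones of a matrix, which has a column for each interior entry and a slack column for each hive inequality. The cone spanned by any set of columns is a union of faces of base cones. So the triples admitting a real hive in which prescribed inequalities are tight form a union of cones of $\LR_k$.

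For large $t$, the array
\[
a_{ij}=t(2i+j)-(i^2+ij+j^2)
\]
has partitions on its boundary and satisfies each hive inequality with slack $1$. Its boundary triple $x_0$ therefore lies in $\operatorname{int}\Gamma$. Now lower $a_{11}$ by $1$. Exactly six inequalities become tight. Together they say that the hive is affine on the hexagon formed by $a_{11}$ and its six neighbors. This forces $2a_{01}-a_{02}=2a_{10}-a_{20}$, that is,
\begin{equation}\label{eq:fake}
\lambda_1-\lambda_2=\nu_1-\nu_2 .
\end{equation}

Conversely, take a boundary near $x_0$ satisfying \eqref{eq:fake}. Since $k\geq4$, the entries $a_{11},a_{12},a_{21}$ are interior. We can adjust them slightly to keep the hexagon affine, and the other inequalities remain strict.

So near $x_0$ the hyperplane \eqref{eq:fake} is covered by lower-dimensional cones of $\LR_k$. It is not a Steinberg hyperplane, so a generic point of it near $x_0$ lies in a chamber. The closure of that chamber contains at least two maximal cones of $\LR_k$.
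\end{proof}

\end{document}
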